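\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Standing assumptions}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\pitchfork}

\begin{document}

\title{Simple quotients of the stable mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Mod_\infty$ be the direct limit of the mapping class groups of surfaces of genus $g$ with one boundary component. We show that every countable group embeds in a simple quotient of $\Mod_\infty$, and that every non-trivial normal subgroup of $\Mod_\infty$ is SQ-universal. As a consequence, the mapping class group of the Loch Ness monster surface has continuum many maximal closed normal subgroups.

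These results come from a Dehn filling theorem for subsurfaces in which the required depth is an absolute constant. Behind it is a theorem on rotating families with commuting rotation groups that needs neither a finite colouring nor a bound on the number of pairwise commuting groups.
\end{abstract}

\tableofcontents

\section*{Introduction}

A group is \emph{SQ-universal} if every countable group embeds in one of its quotients. Using Dehn filling, Dahmani, Guirardel and Osin proved that acylindrically hyperbolic groups have this property, and hence so do mapping class groups of surfaces of finite type, with a few exceptions of low complexity \cite{DGO}. Such quotients are built one surface at a time, and it is natural to ask how much of this abundance is left once handles may be added at will. Let $\Sigma_{g,1}$ be the compact oriented surface of genus $g$ with one boundary component, and let
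$$\Mod_\infty=\bigcup_g\Mod(\Sigma_{g,1})$$
be the \emph{stable mapping class group}. Each of its finitely generated subgroups commutes with a conjugate of itself. It has no non-zero homogeneous quasimorphism \cite{Kot}, and therefore no acylindrically hyperbolic quotient. Its evident simple quotients are the locally finite groups $\mathrm{Sp}_\infty(\mathbb F_p)$, which come from homology. We show that there are as many others as there could be.

\begin{thmi}\label{thmi:simple}
Every countable group embeds in a simple quotient of $\Mod_\infty$. In particular, $\Mod_\infty$ has $2^{\aleph_0}$ pairwise non-isomorphic simple quotients.
\end{thmi}

To our knowledge, it was not known whether $\Mod_\infty$ is SQ-universal, or whether it has a simple quotient that is not locally finite. We have not seen these two questions posed in print. They are basic cases of the problem of describing normal subgroups of mapping class groups of infinite type.

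\subsection*{Normal subgroups in infinite genus}
The next theorem applies, for instance, to the stable Torelli group and to each term of its lower central series.

\begin{thmi}\label{thmi:normal}
Every non-trivial normal subgroup of $\Mod_\infty$ is SQ-universal.
\end{thmi}

Recall that the \emph{Loch Ness monster} $\cL$ is the orientable surface with infinite genus and one end. The group $\Mod(\cL)$ is Polish, and $\Mod_\infty$ is its dense subgroup of compactly supported classes \cite{PV}. Calegari and Chen studied normal subgroups for surfaces of finite type with a Cantor set removed \cite{CC}. For the sphere and the plane, they showed that there is a single maximal normal subgroup. For $\cL$ the situation is the opposite.

\begin{cori}\label{cori:loch}
For every countable group $C$ there is a closed normal subgroup of $\Mod(\cL)$ whose quotient is topologically simple and contains $C$ as a discrete subgroup. Moreover, $\Mod(\cL)$ has $2^{\aleph_0}$ maximal closed normal subgroups.
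\end{cori}

It is known that $\Mod(\cL)$ itself contains every countable group \cite{APV}, so the content of Corollary~\ref{cori:loch} lies in the simplicity of the quotient.

All of the above rests on the following Dehn filling theorem. Let $Y\cong\Sigma_{h,1}$ with $h\geq1$, and let $\cC(Y)$ be its curve graph (the Farey graph if $h=1$). Call a normal subgroup $K$ of $\Mod(Y)$ \emph{deep} if each non-trivial element of $K$ moves every vertex of $\cC(Y)$ by at least $600$. Call $Y\subset S$ \emph{essential} if $\partial Y$ is an essential, non-peripheral curve of $S$. In that case $\Mod(Y)$ is a subgroup of $\Mod(S)$.

\begin{thmi}\label{thmi:filling}
Let $S$ be a connected oriented surface of finite or infinite type, and let $Y\cong\Sigma_{h,1}$, $h\geq1$, be an essential subsurface. If $K\trianglelefteq\Mod(Y)$ is deep, then the normal closure of $K$ in $\Mod(S)$ intersects $\Mod(Y)$ exactly in $K$.
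\end{thmi}

\begin{cori}\label{cori:overgroups}
With $S$ and $Y$ as above, every subgroup of $\Mod(S)$ containing $\Mod(Y)$ is SQ-universal.
\end{cori}

This covers the surface Houghton groups \cite{ABKL} and the asymptotically rigid mapping class group of infinite genus of Funar and Kapoudjian \cite{FK}.

\subsection*{The general setting and the method of proof}
We treat the conjugates of $K$ as groups of rotations about the translates of $Y$. Rotating families, and the windmills used to analyse them, were developed in \cite{DGO}. Versions for the projection systems of \cite{BBF} appear in \cite{CMM,BDDKPS}. The closest earlier work is Dahmani's theory of composite rotating families \cite{Dah}, in which some of the rotation groups commute. It was used by Dahmani, Hagen and Sisto to study quotients by powers of Dehn twists \cite{DHS}, and then by Behrstock, Hagen, Martin and Sisto to fill larger subsurfaces \cite{BHMS}.

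That theory requires the subsurfaces to be partitioned into finitely many colours, each consisting of pairwise overlapping subsurfaces. This is an obstacle here for two reasons. First, the required size of the rotations depends on the number of colours, which is unbounded as the genus grows. Second, the rotation groups preserve the colours, so they lie in a proper subgroup of finite index. For Theorem~\ref{thmi:simple} we need a subgroup $K$ that works in every genus and dies in no quotient coming from homology.

Theorem~\ref{thm:main} dispenses with the colouring. As in \cite{Dah}, the group generated by the rotations is built by successive amalgamations. As in \cite[Proposition 3.5, Corollary 3.6 and Proposition 4.8]{DHS}, we study stabilisers by using a rotation to shorten an element along its axis in a Bass--Serre tree. The danger is that each amalgamation adds a bounded error to the projections of the orbit built so far. The new point is a way of choosing the centres of rotation, one orbit at a time, so that these errors do not add up. Each new centre is required to stay far from all rotated copies of the base point (Definition~\ref{defi:admissible}). A single shortening then bounds the projections of the whole orbit by a fixed constant (Lemma~\ref{lem:bounded}).

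\subsection*{Directions for further work}
Our axioms do not allow one centre of rotation to be nested in another. It would be interesting to allow this while keeping absolute constants. We also do not know whether $\Mod_\infty$ has a simple quotient that contains a prescribed countable group and in which a prescribed non-trivial element survives.

\subsection*{Plan of the paper}
Section~\ref{sec:axioms} gives the axioms and three consequences of them. Section~\ref{sec:main} states the main technical result, Theorem~\ref{thm:main}, and reduces it to statements about certain finite sequences of centres of rotation. These statements are proved in Sections~\ref{sec:short} and~\ref{sec:extend}. Surfaces appear only in Section~\ref{sec:mcg}, which uses nothing from the earlier sections except the definitions and Theorem~\ref{thm:main}. There we prove Theorem~\ref{thmi:filling}, construct deep subgroups, and deduce the other results.

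\section{Projection systems and rotating families}\label{sec:axioms}

The reader may think of domains as subsurfaces of a fixed topological type, of points as pants decompositions, of orthogonality as disjointness, and of $d_W$ as the distance between subsurface projections to $W$.

\subsection{Definitions}

\begin{defi}\label{defi:system}
Let $G$ be a group and let $\kappa>0$. A \emph{projection system with orthogonality} consists of the following data.
\begin{itemize}
\item A $G$--set $\cY$ of \emph{domains} and a non-empty $G$--set $\cP$ of \emph{points}. Elements of $\cY\sqcup\cP$ are called \emph{objects}.
\item A $G$--invariant, symmetric, irreflexive relation $\perp$ on $\cY$. Two domains are \emph{transverse}, written $U\tr V$, if $U\neq V$ and $U\not\perp V$. Every point is declared transverse to every domain.
\item For each domain $W$, a number $d_W(a,b)\geq0$ for all objects $a,b$ transverse to $W$. It is symmetric in $a,b$, satisfies the triangle inequality, and $d_{gW}(ga,gb)=d_W(a,b)$ for $g\in G$.
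\end{itemize}
We require the following, whenever the quantities involved are defined.
\begin{enumerate}
\item[(P1)] If $U,W$ are domains and $d_W(U,a)>\kappa$, then $d_U(W,a)\leq\kappa$.
\item[(P2)] We have $d_W(a,a)\leq\kappa$, and $d_W(U,V)\leq\kappa$ if $U\perp V$.
\item[(P3)] For any objects $a,b$, only finitely many domains $W$ have $d_W(a,b)>\kappa$.
\end{enumerate}
\end{defi}

These are the axioms of \cite{BBF}, together with the condition on orthogonal domains from \cite{Dah}. There is no restriction on the graph defined by $\perp$.

\begin{defi}\label{defi:rot}
A \emph{rotating family} is a family of subgroups $N_W\leq\Stab_G(W)$, $W\in\cY$, with $N_{gW}=gN_Wg^{-1}$ for $g\in G$, such that:
\begin{enumerate}
\item[(R1)] $d_W(a,na)\geq60\kappa$ for all $n\in N_W\setminus\{1\}$ and $a\tr W$;
\item[(R2)] if $T\perp W$, then each $n\in N_T$ fixes $W$, commutes with $N_W$, and satisfies $d_W(a,nb)=d_W(a,b)$ for all $a,b\tr W$.
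\end{enumerate}
\end{defi}

\begin{assumption}
Until the end of Section~\ref{sec:extend}, we fix a projection system with orthogonality and a rotating family on it. We write $N$ for the group generated by all the $N_W$. For a domain $Z$, we set $N_Z^\perp=\langle N_T:T\perp Z\rangle$.
\end{assumption}

\subsection{Consequences of the axioms}
By (P2), the conclusion of (P1) makes sense whenever its hypothesis holds. We will use this constantly, in the following form.

\begin{lem}\label{lem:switch}
If $U,W$ are domains and $d_W(U,a)>\kappa$, then $U\tr a$ and $d_U(W,a)\leq\kappa$.\qed
\end{lem}

The next lemma is a standard local-to-global principle; compare \cite{BDDKPS}.

\begin{lem}\label{lem:chain}
Let $V_1,\dots,V_m$ be domains and let $V_{m+1}$ be an object. Suppose that consecutive terms are transverse, and that $d_{V_i}(V_{i-1},V_{i+1})>2\kappa$ for $2\leq i\leq m$. Then $V_1\tr V_{m+1}$ and $d_{V_1}(V_2,V_{m+1})\leq\kappa$.
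\end{lem}

\begin{proof}
For $m=1$ this is (P2). For $m>1$, induction gives $V_2\tr V_{m+1}$ and $d_{V_2}(V_3,V_{m+1})\leq\kappa$. Hence $d_{V_2}(V_1,V_{m+1})>\kappa$, and Lemma~\ref{lem:switch} applies.
\end{proof}

\begin{lem}\label{lem:descent}
Let $a,b$ be objects and let $\cS\subseteq\cY$. There is an object $U$ such that:
\begin{enumerate}
\item either $U=b$, or $U\in\cS$ is transverse to $a$ and $b$ and $d_U(a,b)>2\kappa$;
\item $d_T(a,U)\leq3\kappa$ for every $T\in\cS$ transverse to $a$ and $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $U_0=b$. As long as (2) fails for $U_i$, choose $U_{i+1}\in\cS$ with $d_{U_{i+1}}(a,U_i)>3\kappa$. We claim that $U_j\tr U_i$ and $d_{U_j}(a,U_i)>2\kappa$ whenever $i<j$.

This is clear for $j=i+1$. Suppose it holds for $j$. Lemma~\ref{lem:switch} gives $d_{U_j}(U_{j+1},a)\leq\kappa$, so $d_{U_j}(U_{j+1},U_i)>\kappa$. A second application gives $U_{j+1}\tr U_i$ and $d_{U_{j+1}}(U_j,U_i)\leq\kappa$. Hence $d_{U_{j+1}}(a,U_i)>2\kappa$, which proves the claim.

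So $U_1,U_2,\dots$ are distinct domains satisfying (1). By (P3) the process stops, and we let $U$ be its last term.
\end{proof}

\section{Admissible sequences}\label{sec:main}

Our main technical result is a Greendlinger lemma for $N$, together with a description of stabilisers.

\begin{thm}\label{thm:main}
Let $g\in N$.
\begin{enumerate}
\item If $g\neq1$, then for every point $x$ there is a domain $T$ with $d_T(x,gx)\geq46\kappa$. In particular, $N$ acts freely on $\cP$.
\item For every domain $Z$, either $g\in N_ZN_Z^\perp$, or there is a domain $T$ transverse to $Z$ and $gZ$ with $d_T(Z,gZ)\geq16\kappa$. In particular, $N\cap\Stab_G(Z)=N_Z\times N_Z^\perp$.
\end{enumerate}
\end{thm}

Fix a point $x$. Given domains $Z_1,\dots,Z_k$ and $0\leq j\leq k$, we write
$$H_j=\langle N_{Z_1},\dots,N_{Z_j}\rangle,\qquad \cW_j=H_j\cdot\{Z_1,\dots,Z_j\}.$$
Thus $H_0=\{1\}$ and $\cW_0=\emptyset$. The set $\cW_j$ is $H_j$--invariant, and $N_T\leq H_j$ for all $T\in\cW_j$.

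\begin{defi}\label{defi:admissible}
The sequence $Z_1,\dots,Z_k$ is \emph{admissible} if for each $j\geq 1$:
\begin{enumerate}
\item[(A1)] $Z_j\notin\cW_{j-1}$;
\item[(A2)] $d_W(x,Z_j)\leq3\kappa$ for every domain $W\notin\cW_{j-1}$ transverse to $Z_j$;
\item[(A3)] $d_T(Z_j,nx)>19\kappa$ for every domain $T\tr Z_j$ and every $n\in N_T\setminus\{1\}$.
\end{enumerate}
\end{defi}

Condition (A2) says that all domains lying between $x$ and $Z_j$ have already been used. Condition (A3) says that no rotation moves $x$ into the direction of $Z_j$. We now deduce the theorem from three statements proved in the next two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The element $g$ is a product of elements of finitely many groups $N_T$. Starting from the empty sequence and applying Proposition~\ref{prop:extend} finitely many times, we find an admissible sequence for which $\cW_k$ contains all these $T$. Then $g\in H_k$.

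If $g\neq1$, Lemma~\ref{lem:pairs} gives $T$ and $n\in N_T\setminus\{1\}$ with $d_T(x,ngx)\leq14\kappa$. By (R1), $d_T(x,gx)\geq46\kappa$, and so $gx\neq x$ by (P2). Since $x$ was arbitrary, this proves (1).

The dichotomy in (2) follows from property $(S_k)$ of Proposition~\ref{prop:structure}. If $gZ=Z$, then (P2) excludes the second alternative. Finally, $N_Z$ and $N_Z^\perp$ fix $Z$, commute, and intersect trivially, by (R1) and (R2).
\end{proof}

\section{Shortenings and their consequences}\label{sec:short}

This section is devoted to the following proposition. For a domain $Z$, let $N^{(k)}_Z$ be the group generated by the $N_T$ with $T\in\cW_k$ not transverse to $Z$. This group fixes $Z$.

\begin{prop}\label{prop:structure}
Every admissible sequence $Z_1,\dots,Z_k$ has the following properties.
\begin{enumerate}
\item[$(B_k)$] $d_W(hx,h'x)\leq10\kappa$ for all $h,h'\in H_k$ and all domains $W\notin\cW_k$.
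\item[$(S_k)$] For all $h\in H_k$ and $Z\in\cY$, either $h\in N_Z^{(k)}$, or there is a domain $T$ transverse to $Z$ and $hZ$ with $d_T(Z,hZ)\geq16\kappa$.
\end{enumerate}
\end{prop}

For $k=0$ there is nothing to prove beyond (P2), and we argue by induction.

\begin{assumption}
In this section, $Z_1,\dots,Z_k$ is admissible, and $(B_j)$ and $(S_j)$ hold for all $j<k$. We prove $(S_k)$ in Lemma~\ref{lem:stab} and $(B_k)$ in Lemma~\ref{lem:bounded}. After that, all the lemmas of this section hold for every admissible sequence.
\end{assumption}

\subsection{The trees}
Fix $1\leq j\leq k$, and let $D=\langle N_T:T\in\cW_{j-1},\ T\perp Z_j\rangle$. By (A1), $(S_{j-1})$ and (P2),
\begin{equation}\label{eq:transverse}
hZ_j\tr Z_j\quad\text{for all }h\in H_{j-1}\setminus D.
\end{equation}
By (R2), the amalgam $\widehat H_j=H_{j-1}*_D(D\times N_{Z_j})$ maps onto $H_j$. It acts on objects through this map. Let $\cT_j$ be its Bass--Serre tree. We call the vertices $gH_{j-1}$ \emph{sheets}, and the vertices $g(D\times N_{Z_j})$ \emph{hinges}.

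The hinge $g(D\times N_{Z_j})$ is labelled by the domain $gZ_j$, and we use the same letter for a hinge and its label. The subgroup $gN_{Z_j}g^{-1}$ of $\widehat H_j$ maps isomorphically onto $N_{gZ_j}$. In this way, for each hinge $V$, the group $N_V$ permutes the sheets adjacent to $V$ simply transitively. By \eqref{eq:transverse}, distinct hinges adjacent to a common sheet are transverse.

The \emph{points} of the sheet $gH_{j-1}$ are the elements of $gH_{j-1}x$. Its \emph{domains} are the elements of $g\cW_{j-1}$, which we call \emph{interior}, and the labels of the adjacent hinges. Its \emph{objects} are its points and its domains. Every element of $\cW_j$ is a domain of some sheet.

\begin{lem}\label{lem:local}
Let $\sigma\neq\sigma'$ be sheets adjacent to a hinge $V$. Let $a,a'$ be objects of $\sigma,\sigma'$ respectively, both transverse to $V$.
\begin{enumerate}
\item For every point $y$ of $\sigma$ we have $d_V(a,y)\leq13\kappa$, and $d_V(a,y)\leq10\kappa$ if $a$ is a point.
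\item We have $d_V(a,a')\geq34\kappa$, and $d_V(a,a')\geq50\kappa$ if $a$ and $a'$ are points.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\sigma=H_{j-1}$ and $V=Z_j$. If $a$ is a point, (1) is $(B_{j-1})$. Otherwise $a=hZ_i$ with $h\in H_{j-1}$ and $i\leq j$. Since $h^{-1}V\notin\cW_{j-1}\supseteq\cW_{i-1}$, condition (A2) gives $d_V(a,hx)\leq3\kappa$, and (1) follows from $(B_{j-1})$.

For (2), write $\sigma'=n\sigma$ with $n\in N_V\setminus\{1\}$. Choose a point $y$ of $\sigma$, taking $y=a$ if $a$ is a point. Then $d_V(y,ny)\geq60\kappa$, and we apply (1) to $a,y$ and to $a',ny$.
\end{proof}

\begin{lem}\label{lem:global}
Let $V_1,\sigma_1,\dots,V_m,\sigma_m$ be a path in $\cT_j$ without backtracking, where the $V_i$ are hinges. Let $a$ be an object of $\sigma_m$ transverse to $V_m$. Then $a\tr V_1$, and $d_{V_1}(a,y)\leq14\kappa$ for every point $y$ of $\sigma_1$.
\end{lem}

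\begin{proof}
Set $V_{m+1}=a$. By Lemma~\ref{lem:local}(2), Lemma~\ref{lem:chain} applies. It gives $a\tr V_1$ and $d_{V_1}(V_2,a)\leq\kappa$. Since $V_2$ is an object of $\sigma_1$, we conclude by Lemma~\ref{lem:local}(1).
\end{proof}

In particular, any two distinct hinges are transverse, so they have distinct labels.

Now let $g\in\widehat H_j\setminus H_{j-1}$. Let $V$ be the first hinge on the path from the sheet $H_{j-1}$ to the sheet $gH_{j-1}$, and let $n\in N_V\setminus\{1\}$ send the next sheet on this path back to $H_{j-1}$. Then $n^{-1}x$ is a point of that next sheet, so Lemma~\ref{lem:global} gives
\begin{equation}\label{eq:first}
d_V(x,ngx)=d_V(n^{-1}x,gx)\leq14\kappa.
\end{equation}
By (R1), $gx\neq x$. Hence $\widehat H_j\to H_j$ is an isomorphism, and we identify the two groups.

\subsection{Shortening pairs and elements}
We define a complexity $c(h,h')$ for $h,h'\in H_k$, with values ordered lexicographically. Set $c(h,h)=(0,0)$. If $h\neq h'$, set $c(h,h')=(j,\ell)$, where $j$ is minimal with $h^{-1}h'\in H_j$, and $\ell$ is the distance in $\cT_j$ between the sheets $H_{j-1}$ and $h^{-1}h'H_{j-1}$.

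\begin{lem}\label{lem:pairs}
For distinct $h,h'\in H_k$ there are $T\in\cW_k$ and $n\in N_T\setminus\{1\}$ such that
$$d_T(hx,nh'x)\leq14\kappa\qquad\text{and}\qquad c(h,nh')=c(n^{-1}h,h')<c(h,h').$$
\end{lem}

\begin{proof}
The statement is invariant under left translation by $H_k$, so assume $h=1$. Let $c(1,h')=(j,\ell)$, and take $T=V$ and $n$ as in \eqref{eq:first}, with $g=h'$. Then $nh'\in H_j$, and the sheet $nh'H_{j-1}$ is at distance $\ell-2$ from $H_{j-1}$.
\end{proof}

The proof of the next lemma adapts the argument along an axis from \cite[Proposition 3.5]{DHS}.

\begin{lem}\label{lem:stab}
Property $(S_k)$ holds.
\end{lem}

\begin{proof}
Let $j$ be minimal such that some $H_k$--conjugate of $h$ lies in $H_j$. If $j=0$, then $h=1$ and we are done. Otherwise, let $\tau$ be the least translation length on $\cT_j$ of such a conjugate. We prove the statement for all $Z$ by induction on $(j,\tau)$. After conjugating $h$ and translating $Z$, we may assume that $h\in H_j$ has translation length $\tau$. Notice that it suffices to find $n\in N^{(k)}_Z$ such that $hn$ has smaller complexity, because $hnZ=hZ$.

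\textbf{Elliptic case.} By minimality of $j$, the element $h$ fixes no sheet, so it fixes a hinge $V$. Write $h=un$, where $n\in N_V\setminus\{1\}$ and $u\in N_V^\perp$ is conjugate into $H_{j-1}$. If $V\tr Z$, then (R2) and (R1) give $d_V(Z,hZ)=d_V(Z,nZ)\geq60\kappa$. Otherwise $n\in N_Z^{(k)}$, and $hn^{-1}=u$ has smaller complexity.

\textbf{Hyperbolic case.} Let $(V_i)_{i\in\mathbb Z}$ be the consecutive hinges on the axis of $h$, indexed so that $hV_i=V_{i+t}$ with $\tau=2t>0$.

Suppose first that some $V_i$ is not transverse to $Z$. Let $\sigma_-$ and $\sigma_+$ be the sheets just before and after $V_i$ on the axis, and let $n\in N_{V_i}\leq N_Z^{(k)}$ satisfy $n\sigma_+=\sigma_-$. Then $hn$ moves $\sigma_+$ by $\tau-2$, so it has smaller complexity.

We may therefore assume that every $V_i$ is transverse to $Z$, and hence to $hZ$. Put
$$\alpha_i=d_{V_i}(V_{i-1},Z),\qquad\beta_i=d_{V_i}(V_{i+1},Z).$$
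By Lemma~\ref{lem:local}, $\alpha_i+\beta_i\geq34\kappa$. Let $I=\{i:\alpha_i>\kappa\}$. If $i\in I$, then $\beta_{i-1}\leq\kappa$ by Lemma~\ref{lem:switch}, and so $i-1\in I$.

If $I=\mathbb Z$, then $\alpha_i\geq33\kappa$ for all $i$. By Lemma~\ref{lem:chain}, $d_{V_i}(V_0,Z)\geq32\kappa$ for all $i>0$, contrary to (P3). If $I=\emptyset$, then $\beta_i\geq33\kappa$ for all $i$, and we get the same contradiction with $i<0$. So $I$ has a largest element $s$, and we have $\beta_{s-t}\leq\kappa$ and $\alpha_{s+t}\leq\kappa$.

Translating by $h$ gives $d_{V_s}(V_{s+1},hZ)=\beta_{s-t}$ and $d_{V_{s+t}}(V_{s+t-1},hZ)=\alpha_s$. Therefore
$$d_{V_s}(Z,hZ)\geq\beta_s-\kappa\qquad\text{and}\qquad d_{V_{s+t}}(Z,hZ)\geq\alpha_s-\kappa.$$
One of these is at least $16\kappa$.
\end{proof}

\subsection{Bounded projections}
The following lemma is where (A3) is used. It reproduces the bound $10\kappa$ with no loss.

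\begin{lem}\label{lem:bounded}
Property $(B_k)$ holds.
\end{lem}

\begin{proof}
Fix a domain $W\notin\cW_k$. An \emph{anchor} is a pair $(h,U)$, with $h\in H_k$ and $U\in\{hx,hZ_1,\dots,hZ_k\}$, such that $U\tr W$ and
\begin{equation}\label{eq:anchor1}
d_T(W,U)\leq3\kappa\quad\text{for all $T\in\cW_k$ transverse to $W$ and $U$.}
\end{equation}
Every anchor also satisfies
\begin{equation}\label{eq:anchor2}
d_W(U,hx)\leq3\kappa,\qquad d_T(U,nhx)>19\kappa\quad\text{for all $T\tr U$, $n\in N_T\setminus\{1\}$.}
\end{equation}
Indeed, if $U$ is a domain this follows from (A2) and (A3), since $h^{-1}W\notin\cW_k$. If $U=hx$ it follows from (P2) and (R1).

Let $y\in H_kx$. Apply Lemma~\ref{lem:descent} with $a=W$, $b=y$ and $\cS=\cW_k$. The resulting object $U$ belongs to an anchor, and $d_W(U,y)\leq\kappa$ by (P2) or Lemma~\ref{lem:switch}. So it suffices to show that
$$d_W(U,U')\leq8\kappa\quad\text{for any two anchors $(h,U)$ and $(h',U')$.}$$

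We use induction on $c(h,h')$. If $h=h'$, then \eqref{eq:anchor2} gives the bound $6\kappa$. Otherwise, take $T$ and $n$ from Lemma~\ref{lem:pairs}. In each of the following cases, we can lower the complexity without changing $d_W(U,U')$.
\begin{itemize}
\item If $T$ is not transverse to $U'$, then $n$ fixes $U'$. Replace $(h',U')$ by the anchor $(nh',U')$.
\item If $T$ is not transverse to $U$, replace $(h,U)$ by the anchor $(n^{-1}h,U)$.
\item If $T$ is not transverse to $W$, then $T\perp W$, since $W\notin\cW_k$. So $n$ fixes $W$ and preserves $\cW_k$, and $(nh',nU')$ is an anchor. By (R2), $d_W(U,nU')=d_W(U,U')$.
\end{itemize}
It remains to treat the case that $T$ is transverse to $U$, $U'$ and $W$. By \eqref{eq:anchor1}, \eqref{eq:anchor2} and the choice of $n$,
\begin{align*}
d_T(W,h'x)&\geq d_T(U,n^{-1}hx)-d_T(U,W)-d_T(n^{-1}hx,h'x)>2\kappa,\\
d_T(W,hx)&\geq d_T(U',nh'x)-d_T(U',W)-d_T(nh'x,hx)>2\kappa.
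\end{align*}
Lemma~\ref{lem:switch} gives $d_W(T,hx)\leq\kappa$ and $d_W(T,h'x)\leq\kappa$. Together with \eqref{eq:anchor2}, this yields $d_W(U,U')\leq8\kappa$.
\end{proof}

This completes the proof of Proposition~\ref{prop:structure}.

\section{Extending admissible sequences}\label{sec:extend}

We now show that admissible sequences reach every domain. The first step is to find a good point in the orbit of $x$ from which to look at a given domain.

\begin{lem}\label{lem:reduced}
Let $Z_1,\dots,Z_k$ be admissible and let $Z$ be a domain. There is $y\in H_kx$ such that
\begin{equation}\label{eq:reduced}
d_T(Z,ny)>20\kappa\quad\text{for all }n\in N_T\setminus\{1\},
\end{equation}
for every $T\in\cW_k$ transverse to $Z$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous.

\textbf{Choice of a sheet.} We walk in $\cT_k$, starting at the sheet $H_{k-1}$. Suppose that the current sheet is adjacent to a hinge $V\tr Z$, and that some other sheet adjacent to $V$ has a point $y'$ with $d_V(Z,y')\leq20\kappa$. Then we move to that sheet.

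Two consecutive moves cannot use the same hinge, because points of distinct sheets at $V$ are at least $50\kappa$ apart, by Lemma~\ref{lem:local}. So the walk does not backtrack. Consider a move across $V$, from $\sigma$ to $n\sigma$, using the point $y'$. Lemma~\ref{lem:global}, applied to the walk read backwards, gives $d_V(x,n^{-1}y')\leq14\kappa$. Hence $d_V(x,Z)\geq26\kappa$. By (P3), the walk stops at some sheet $\sigma=gH_{k-1}$.

\textbf{Choice of a point.} The induction hypothesis, applied to $g^{-1}Z$, gives a point $y$ of $\sigma$ such that \eqref{eq:reduced} holds for the interior domains of $\sigma$ transverse to $Z$. It also holds for the hinges adjacent to $\sigma$ and transverse to $Z$, because the walk has stopped.

\textbf{The other domains.} Let $T\in\cW_k$ be transverse to $Z$, and suppose that $T$ is not a domain of $\sigma$. Choose a shortest path $\sigma=\sigma_0,V_1,\sigma_1,\dots,V_m,\sigma_m$ such that $T$ is a domain of $\sigma_m$. Then $T\tr V_m$. Otherwise $N_{V_m}$ would fix $T$, and $T$ would be a domain of $\sigma_{m-1}$.

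Put $V=V_1$, and write $\sigma_1=n_1\sigma$ with $n_1\in N_V\setminus\{1\}$. By Lemma~\ref{lem:global}, $T\tr V$ and $d_V(T,n_1y)\leq14\kappa$. So $d_V(T,y)\geq46\kappa$, and Lemma~\ref{lem:switch} gives $d_T(V,y)\leq\kappa$.

We also have $d_T(V,Z)\leq\kappa$. If $V$ is not transverse to $Z$, this is (P2). Otherwise $d_V(Z,n_1y)>20\kappa$, so $d_V(T,Z)>6\kappa$ and Lemma~\ref{lem:switch} applies. Thus $d_T(Z,y)\leq2\kappa$, and \eqref{eq:reduced} follows from (R1).
\end{proof}

\begin{prop}\label{prop:extend}
Let $Z_1,\dots,Z_k$ be admissible and let $Z$ be a domain. The sequence extends to an admissible sequence $Z_1,\dots,Z_l$, $l\geq k$, with $Z\in\cW_l$.
\end{prop}

\begin{proof}
The set $E=\{Z\}\cup\{W\tr Z:d_W(x,Z)>\kappa\}$ is finite by (P3). So it suffices to show that, if $Z\notin\cW_k$, then some admissible extension has $\cW_l\cap E\neq\cW_k\cap E$.

Let $y=hx$, with $h\in H_k$, be given by Lemma~\ref{lem:reduced}. If $T\tr Z$ and $T\notin\cW_k\cup E$, then $d_T(y,Z)\leq11\kappa$ by $(B_k)$. So \eqref{eq:reduced} holds for such $T$ as well, by (R1).

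Suppose that we have an admissible extension of length $l\geq k$ with $\cW_l\cap E=\cW_k\cap E$. Then $Z\notin\cW_l$, and \eqref{eq:reduced} holds for all $T\in\cW_l$ transverse to $Z$. Apply Lemma~\ref{lem:descent} with $a=y$, $b=Z$ and $\cS=\cY\setminus\cW_l$. We get a domain $W\notin\cW_l$ such that either $W=Z$ or $d_W(y,Z)>2\kappa$, and such that
\begin{equation}\label{eq:minimal}
d_T(y,W)\leq3\kappa\quad\text{for all $T\notin\cW_l$ transverse to $W$.}
\end{equation}
Set $Z_{l+1}=h^{-1}W$. Since $h$ preserves $\cW_l$, conditions (A1) and (A2) hold.

To check (A3), suppose that $d_T(W,ny)\leq19\kappa$ for some $T\tr W$ and $n\in N_T\setminus\{1\}$. Then $d_T(W,y)\geq41\kappa$, so $T\in\cW_l$ by \eqref{eq:minimal}. By \eqref{eq:reduced}, $W\neq Z$. Lemma~\ref{lem:switch} gives $d_W(T,y)\leq\kappa$, and hence $d_W(T,Z)>\kappa$. By Lemma~\ref{lem:switch} again, $T\tr Z$ and $d_T(W,Z)\leq\kappa$. Thus $d_T(Z,ny)\leq20\kappa$, contradicting \eqref{eq:reduced}.

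So $Z_1,\dots,Z_{l+1}$ is admissible. Moreover, $\cW_{l+1}\setminus\cW_l$ contains $W$, which belongs to the finite set $\{Z\}\cup\{W'\tr Z:d_{W'}(y,Z)>2\kappa\}$. This set does not depend on $l$, so the step can be repeated only finitely many times. Hence eventually $\cW_l\cap E\neq\cW_k\cap E$.
\end{proof}

\section{Applications to mapping class groups in infinite genus}\label{sec:mcg}

Mapping classes preserve the orientation and fix the boundary pointwise. We refer to \cite{FM} for standard facts about them.

\subsection{Filling a subsurface}
Let $\Sigma$ be a connected oriented surface of finite type, and let $Y\cong\Sigma_{h,1}$, $h\geq1$, be an essential subsurface. Let $\cY$ be the $\Mod(\Sigma)$--orbit of the isotopy class of $Y$, and let $\cP$ be the set of pants decompositions of $\Sigma$. Two domains are orthogonal if they can be isotoped to be disjoint.

Distinct domains are never nested, since they have the same genus and connected boundary. So transverse domains overlap, and the boundary of each has non-empty subsurface projection to the other. Every pants decomposition has non-empty projection to every domain. Representing a domain by its boundary curve, we let $d_W(a,b)$ be the diameter in $\cC(W)$ of the union of the projections of $a$ and $b$, as defined in \cite{MM2}.

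\begin{prop}\label{prop:system}
These data form a projection system with orthogonality for $\Mod(\Sigma)$, with $\kappa=10$. If $K\trianglelefteq\Mod(Y)$ is deep, then the groups $N_{gY}=gKg^{-1}$ form a rotating family.
\end{prop}

\begin{proof}
Axiom (P1) is Behrstock's inequality \cite{Beh} with Leininger's constants: if $U,W$ overlap and the multicurve $a$ projects to both, then $d_W(a,\partial U)\geq10$ implies $d_U(a,\partial W)\leq4$ \cite[Lemma 2.13]{Man}. Axiom (P2) holds because the projection of a multicurve has diameter at most $2$ \cite[Lemma 2.1]{Man}. For any two curves, only finitely many subsurfaces have projection distance greater than $3$ \cite[Lemma 5.3]{BBF}. Applying this to pairs of components gives (P3).

The stabiliser of $Y$ acts on $\Mod(Y)$ by inner automorphisms, so $N_{gY}$ is well defined. Condition (R1) holds because $K$ is deep and projections are equivariant. Condition (R2) holds because, for $T\perp W$, the elements of $N_T$ are supported away from $W$.
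\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:filling}]
Let $f\in\Mod(Y)$ be a product of conjugates of elements of $K$. The finitely many translates of $Y$ involved lie, together with $Y$, in a connected subsurface $\Sigma\subseteq S$ of finite type. We may choose $\Sigma$ so that these translates are essential in it and $\Mod(\Sigma)\to\Mod(S)$ is injective. By change of coordinates, they are $\Mod(\Sigma)$--translates of $Y$. Thus $f$ belongs to the group $N$ associated to the rotating family of Proposition~\ref{prop:system}.

By Theorem~\ref{thm:main}(2), $f=ku$ with $k\in K$ and $u\in N_Y^\perp$. Take a pants decomposition $x$ containing $\partial Y$. The element $u$ fixes the curves of $x$ contained in $Y$, because $u\in N_Y^\perp$. It fixes the other curves of $x$, because $u=k^{-1}f\in\Mod(Y)$. By Theorem~\ref{thm:main}(1), $u=1$, and so $f\in K$.
\end{proof}

\subsection{Constructing deep subgroups}
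We use Hull's small cancellation theorem. Let $A$ be a possibly infinite generating set of a group $\Lambda$. A subgroup $\Lambda_0$ is \emph{suitable} for $A$ if $\Cay(\Lambda,A)$ is hyperbolic, $\Lambda$ acts on it acylindrically, $\Lambda_0$ acts on it non-elementarily, and $\Lambda_0$ normalises no non-trivial finite subgroup of $\Lambda$.

\begin{thm}[{\cite[Theorem 1.5]{Hull}}]\label{thm:hull}
Let $\Lambda_0\leq\Lambda$ be suitable for $A$, let $t_1,\dots,t_m\in\Lambda$, and let $r\in\mathbb N$. There is a surjective homomorphism $q:\Lambda\to\overline\Lambda$ such that $q$ is injective on the ball of radius $r$ in $\Cay(\Lambda,A)$, each $q(t_i)$ lies in $q(\Lambda_0)$, and $q(\Lambda_0)$ is suitable for a generating set of $\overline\Lambda$ containing $q(A)$.
\end{thm}

\begin{lem}\label{lem:suitable}
If $\Lambda$ is suitable for $A$, then so is every non-trivial normal subgroup $\Lambda_0$ of $\Lambda$.
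\end{lem}

\begin{proof}
The subgroup $\Lambda_0$ is infinite and normal, so it acts non-elementarily \cite[Lemma 7.1]{Osin}. Hence there is a unique maximal finite subgroup normalised by $\Lambda_0$ \cite[Lemma 5.5]{Hull}. By uniqueness it is normal in $\Lambda$, so it is trivial.
\end{proof}

We will apply Theorem~\ref{thm:hull} to a free product, as is customary in proofs of SQ-universality; see \cite{AMO}.

\begin{lem}\label{lem:free}
If $\Lambda_0\leq\Lambda$ is suitable for $A$ and $C$ is any group, then $\Lambda_0\leq\Lambda*C$ is suitable for $A\cup C$.
\end{lem}

\begin{proof}
The graph $\Cay(\Lambda*C,A\cup C)$ is made of \emph{blocks}, which are copies of $\Cay(\Lambda,A)$ and complete graphs, glued at single vertices in a tree-like pattern. So it is hyperbolic, and $\Lambda_0$ acts non-elementarily. A non-trivial finite subgroup of $\Lambda*C$ fixes a unique vertex of the Bass--Serre tree. If $\Lambda_0$ normalised it, this would be the vertex stabilised by $\Lambda$, contradicting suitability in $\Lambda$.

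To prove acylindricity, fix $\varepsilon\in\mathbb N$ and far apart vertices $y,z$, and let $g$ move both by at most $\varepsilon$. Suppose that some vertex $v$ separates $y$ from $z$ and is more than $\varepsilon$ away from both. Then $v$ separates $gy$ from $gz$. So $g^{-1}v$ separates $y$ from $z$, and its distance from $y$ is within $\varepsilon$ of $d(y,v)$. This leaves at most $2\varepsilon+1$ possibilities for $g^{-1}v$, and hence for $g$.

If there is no such $v$, then $y$ and $z$ are within $\varepsilon$ of vertices $y',z'$ of a single block, which must be a copy of $\Cay(\Lambda,A)$. The element $g$ moves $y'$ and $z'$ by at most $3\varepsilon$. Any other block projects to a single vertex of this one, so $g$ preserves it once $d(y',z')>6\varepsilon$. Acylindricity of the action of $\Lambda$ now bounds the number of possible $g$.
\end{proof}

Let $Y\cong\Sigma_{h,1}$, $h\geq 1$, and let $\Gamma$ be the quotient of $\Mod(Y)$ by its centre. If $h=1$, then $\Mod(Y)$ is the braid group $B_3$ and $\Gamma=\mathrm{PSL}_2(\mathbb Z)$. If $h\geq2$, then the centre is generated by the boundary twist, and $\Gamma$ is the mapping class group of a once-punctured surface.

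In both cases $\Gamma$ is finitely generated and has no non-trivial finite normal subgroup. (For $h\geq2$, such a subgroup would centralise the point-pushing subgroup, on which $\Gamma$ acts faithfully.) The graph $\cC(Y)$ is hyperbolic \cite{MM1}, and the action of $\Gamma$ on it is cocompact, non-elementary and acylindrical. For acylindricity, see \cite{Bow}, or \cite[Proposition 5.2]{Osin} for the Farey graph.

Fix a vertex $\gamma$ of $\cC(Y)$, and let $A$ be the set of elements of $\Gamma$ moving $\gamma$ by at most some large constant. If the constant is large enough, then $A$ generates $\Gamma$ and $\Cay(\Gamma,A)$ is equivariantly quasi-isometric to $\cC(Y)$, so $\Gamma$ is suitable for $A$. By cocompactness we may also assume that
\begin{equation}\label{eq:A}
\text{every element of $\Gamma$ moving some vertex by less than $600$ is conjugate into $A$.}
\end{equation}

\begin{prop}\label{prop:deep}
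Let $M$ be a non-trivial normal subgroup of $\Mod(Y)$ that intersects the centre trivially, and let $C$ be a non-trivial finitely generated group. There is a deep subgroup $K\trianglelefteq\Mod(Y)$, contained in $M$, such that $M/K$ contains a copy of $C$ and is normally generated by it.
\end{prop}

\begin{proof}
Identify $M$ with its image in $\Gamma$. By Lemmas~\ref{lem:suitable} and~\ref{lem:free}, $M\leq\Gamma*C$ is suitable for $A\cup C$. Apply Theorem~\ref{thm:hull} with the $t_i$ generating $\Gamma*C$. We get $q_1:\Gamma*C\to Q_1$, injective on $A\cup C$, such that $q_1(M)=Q_1$ and $Q_1$ is suitable for a generating set $A'\supseteq q_1(A\cup C)$.

By Lemma~\ref{lem:suitable}, the normal closure of $q_1(C)$ in $Q_1$ is suitable for $A'$. Apply Theorem~\ref{thm:hull} to this subgroup, with the $t_i$ generating $Q_1$. Composing the two maps, we get $q:\Gamma*C\to Q$, injective on $A\cup C$, such that $q(M)=Q$ and $q(C)$ normally generates $Q$.

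Let $K=M\cap\ker q$. This is a normal subgroup of $\Mod(Y)$, and $M/K\cong Q$. Since $1\in A$, no non-trivial element of $K$ is conjugate into $A$. By \eqref{eq:A}, $K$ is deep.
\end{proof}

\subsection{Quotients in infinite genus}
Every countable group embeds in an infinite, finitely generated simple group \cite[Chapter IV, \S3]{LS}. So it is enough to embed a group $C$ of this kind, and we fix one for the rest of the section. We regard $\Mod_\infty$ as a subgroup of $\Mod(\cL)$.

\begin{proof}[Proof of Theorem~\ref{thmi:simple}]
Let $Y\subset\cL$ be a one-holed torus, and let $M$ be the commutator subgroup of $\Mod(Y)\cong B_3$. The centre of $B_3$ injects into the abelianisation, so Proposition~\ref{prop:deep} applies and gives a subgroup $K$. Let $N$ be the normal closure of $K$ in $\Mod_\infty$. By Theorem~\ref{thmi:filling}, $N\cap\Mod(Y)=K$, so that
$$C\leq M/K\leq\Mod_\infty/N.$$

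We claim that $C$ normally generates $\Mod_\infty/N$. Since $C$ normally generates $M/K$, it suffices to show that $M$ normally generates $\Mod_\infty$. If $a,b\subset Y$ are curves meeting once, then the Dehn twists about them satisfy $T_aT_b^{-1}\in M$. Any two pairs of curves meeting once differ by an element of $\Mod_\infty$. Any two non-separating curves are joined by a sequence of curves in which consecutive ones meet once. So, modulo the normal closure of $M$, all non-separating twists are equal to one element $t$, which generates the quotient. A lantern relation among seven non-separating curves gives $t^4=t^3$. This proves the claim.

By Zorn's lemma, $\Mod_\infty/N$ has a normal subgroup $R$ that is maximal among those intersecting $C$ trivially. Any larger normal subgroup contains $C$, because $C$ is simple, and so it is the whole group. The quotient by $R$ is therefore simple, and it contains $C$.

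Finally, there are $2^{\aleph_0}$ isomorphism classes of finitely generated groups, and a countable group contains only countably many of them. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:normal}]
Let $R$ be a non-trivial normal subgroup of $\Mod_\infty$. Since $\Mod_\infty$ has trivial centre, there is $Y=\Sigma_{h,1}\subset\cL$ with $h\geq2$ such that $R_Y=R\cap\Mod(Y)$ is not central in $\Mod(Y)$.

Let $\pi$ be the fundamental group of $Y$ based at a boundary point, and let $\pi=\pi_{(1)}\geq\pi_{(2)}\geq\cdots$ be its lower central series. Let $J$ be the kernel of the action of $\Mod(Y)$ on $\pi/\pi_{(4)}$. The boundary twist acts as conjugation by an element of $\pi_{(2)}\setminus\pi_{(3)}$. The centre of $\pi/\pi_{(4)}$ is $\pi_{(3)}/\pi_{(4)}$, and $\pi_{(2)}/\pi_{(3)}$ is torsion-free. Hence $J$ intersects the centre of $\Mod(Y)$ trivially. Also $J\neq\{1\}$, because the Torelli group of $Y$ contains a non-abelian free group and acts on $\pi/\pi_{(4)}$ through a nilpotent group.

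By Lemma~\ref{lem:suitable}, the images of $J$ and $R_Y$ in $\Gamma$ act non-elementarily. They do not commute, since loxodromic elements of an acylindrical action have virtually cyclic centralisers. Thus $M=J\cap R_Y$, which contains $[J,R_Y]$, is non-trivial.

Let $K$ be given by Proposition~\ref{prop:deep}, and let $N$ be its normal closure in $\Mod_\infty$. By Theorem~\ref{thmi:filling}, $C\leq M/K\leq R/(R\cap N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cori:overgroups}]
Replacing $Y$ by a subsurface, we may assume that it is a one-holed torus. Apply Proposition~\ref{prop:deep} to the commutator subgroup $M$ of $\Mod(Y)$, and let $N$ be the normal closure of $K$ in $\Mod(S)$. If $\Mod(Y)\leq G\leq\Mod(S)$, then Theorem~\ref{thmi:filling} gives $C\leq M/K\leq G/(G\cap N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cori:loch}]
Let $P=\Mod_\infty/R$ be a simple quotient containing $C$. Each element of $\Mod_\infty$ has open centraliser in $\Mod(\cL)$, and $\Mod_\infty$ is dense. So the $\Mod(\cL)$--conjugates of an element of $\Mod_\infty$ are already $\Mod_\infty$--conjugates. It follows that $R$ is normal in $\Mod(\cL)$, and that $\Mod(\cL)$ acts on $P$ by conjugation with open stabilisers.

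Let $R^*$ be the kernel of this action, which is a closed normal subgroup. Since $P$ has trivial centre, $R^*\cap\Mod_\infty=R$, and so $P$ embeds in $\Mod(\cL)/R^*$. The centraliser of a finite generating set of $C$ is open in this quotient and intersects $C$ trivially. Hence $C$ is discrete.

Let $R'$ be a closed normal subgroup properly containing $R^*$, and choose $f\in R'\setminus R^*$. There is $u\in\Mod_\infty$ with $[f,u]\notin R$, and this commutator lies in $R'\cap\Mod_\infty$. Since $P$ is simple, $R'$ contains $\Mod_\infty$. By density, $R'=\Mod(\cL)$. So $R^*$ is a maximal closed normal subgroup, and the quotient is topologically simple.

Distinct subgroups $R$ give distinct subgroups $R^*$. By Theorem~\ref{thmi:simple}, we obtain $2^{\aleph_0}$ of them, and a Polish group has no more closed subsets than that.
\end{proof}

\end{document}
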